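\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conj}{Conjecture}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Subhypergraph counts by deleting or doubling a vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be an $r$-uniform hypergraph without isolated vertices, with fractional edge-cover number $\rho$. Kuang, Sun, Wang and Zeng proved that the maximum number of copies of $H$ in a hypergraph with $m$ edges, divided by $m^\rho$, tends to a positive limit. They described this limit by a variational problem over finite templates and showed that blow-ups of bounded templates are nearly extremal. We give a short proof of their theorem in full. The main step is to multiply two inequalities, obtained by deleting a vertex and by doubling its weight. It replaces the random coloring and successive cloning of the original proof, and it also makes Shearer's inequality unnecessary. As a by-product, templates of order $O_H(\varepsilon^{-1})$ give the limit to relative accuracy $\varepsilon$. The previous bound was $O_H(\varepsilon^{-3})$, and the new one is sharp for the triangle.
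\end{abstract}

\section{Introduction}\label{sec:introduction}

Throughout, $r\ge2$ is an integer and \emph{$r$-graph} means finite simple $r$-uniform hypergraph. Let $H$ be an $r$-graph without isolated vertices. We write $N_r(m,H)$ for the largest number of unlabelled, not necessarily induced, copies of $H$ in an $r$-graph with $m$ edges. The growth of this function is governed by the \emph{fractional edge-cover number}
\[
\rho^*(H)=\min\Bigl\{\sum_{e\in E(H)}\lambda_e:\ \lambda_e\ge0\text{ for all }e,\ \ \sum_{e\ni v}\lambda_e\ge1\text{ for all }v\in V(H)\Bigr\}.
\]

\begin{theorem}[Alon~\cite{Alon1981} for $r=2$; Friedgut and Kahn~\cite{FK}]\label{thm:order}
If $H$ is an $r$-graph without isolated vertices, then $N_r(m,H)=\Theta_H(m^{\rho^*(H)})$.
\end{theorem}

Alon expressed the exponent in a different but equivalent way. He later predicted that for graphs there is also a leading constant.

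\begin{conj}[Alon~{\cite[Conjecture~1]{Alon1986}}]\label{conj:alon}
If $H$ is a graph without isolated vertices, then $N_2(m,H)/m^{\rho^*(H)}$ tends to a positive limit.
\end{conj}

Kuang, Sun, Wang and Zeng~\cite{KSWZ} proved this for every uniformity and identified the limit. Our purpose is to give a simpler proof of their theorem, which we state in their notation.

A \emph{homomorphism} from $H$ to an $r$-graph $G$ is a map $V(H)\to V(G)$ that sends each edge onto an edge, and an \emph{embedding} is an injective homomorphism. The sets of these maps are $\Hom(H,G)$ and $\Emb(H,G)$. Put $M_r(G,H)=|\Emb(H,G)|$ and $M_r(m,H)=\max_{e(G)=m}M_r(G,H)$, where $e(G)$ is the number of edges. Then $M_r(m,H)=|\Aut(H)|N_r(m,H)$. This function is nondecreasing in $m$, because a new disjoint edge destroys no embedding.

A \emph{template} is just an $r$-graph $T$. A \emph{complete blow-up} of $T$ is formed by replacing the vertices $i$ with disjoint finite classes $V_i$, and each edge $f$ with all $r$-sets that take one vertex from each $V_i$ with $i\in f$. An \emph{exponent vector} on $T$ is a vector $\alpha\in\mathbb R_{\ge0}^{V(T)}$ such that $\alpha(f):=\sum_{i\in f}\alpha_i\le1$ for all $f\in E(T)$. The edges with $\alpha(f)=1$ are \emph{critical}. A \emph{triple} $D=(\alpha,b,s)$ on $T$ consists of an exponent vector $\alpha$, a positive integer $b_i$ for each $i$ with $\alpha_i=0$, and a positive real $s_i$ for each $i$ with $\alpha_i>0$. Let $w_i$ stand for whichever of $b_i$ and $s_i$ is defined. The triple is \emph{feasible} if
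\[
\sum_{f\text{ critical}}\ \prod_{i\in f}w_i\le1.
\]
One should think of a blow-up with about $w_im^{\alpha_i}$ vertices in class $i$.

For $\theta\in\Hom(H,T)$, put $k_i(\theta)=|\theta^{-1}(i)|$ and $\alpha(\theta)=\sum_{v\in V(H)}\alpha_{\theta(v)}$. We call $\theta$ \emph{leading} if $\alpha(\theta)=\rho^*(H)$. With $(a)_k=a(a-1)\cdots(a-k+1)$ and $(a)_0=1$, let
\begin{equation}\label{eq:objective}
\Phi_{H,T}(D)=\sum_{\theta\text{ leading}}\ \prod_{i:\,\alpha_i=0}(b_i)_{k_i(\theta)}\prod_{i:\,\alpha_i>0}s_i^{k_i(\theta)}.
\end{equation}
Finally, $c_H(T)$ is the supremum of $\Phi_{H,T}(D)$ over the feasible triples on $T$, and $\Lambda_r(H)$ is the supremum of $c_H(T)$ over all templates.

\begin{theorem}[Kuang, Sun, Wang and Zeng~{\cite[Theorem~1.2]{KSWZ}}]\label{thm:main}
Let $H$ be an $r$-graph without isolated vertices, and let $\rho=\rho^*(H)$. Then $0<\Lambda_r(H)\le(r!)^\rho$, and
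\[
\lim_{m\to\infty}\frac{M_r(m,H)}{m^\rho}=\Lambda_r(H),
\qquad
\lim_{m\to\infty}\frac{N_r(m,H)}{m^\rho}=\frac{\Lambda_r(H)}{|\Aut(H)|}.
\]
In addition, each $\varepsilon>0$ has an integer $L=L(H,r,\varepsilon)$ with the following property. Given any $r$-graph $G$, some complete blow-up $G'$ of a template on at most $L$ vertices has $e(G')\le e(G)$ and $M_r(G',H)\ge(1-\varepsilon)M_r(G,H)$.
\end{theorem}

Our proof also shows how fast the supremum over templates is approached. For $0<\varepsilon<1$, let $\kappa_H(\varepsilon)$ be the least order of a template $T$ with $c_H(T)\ge(1-\varepsilon)\Lambda_r(H)$. The estimate in~\cite[Section~5]{KSWZ} is $\kappa_H(\varepsilon)=O_H(\varepsilon^{-3})$.

\begin{corollary}\label{cor:order}
If $H$ is an $r$-graph on $h$ vertices, none of them isolated, then $\kappa_H(\varepsilon)\le\lceil h^2/\varepsilon\rceil$.
\end{corollary}

The difficulty in Theorem~\ref{thm:main} is to pass from arbitrary hosts to templates of bounded order. The original proof, the only one we know, does this by a construction. It colors the host at random as in~\cite{AYZ} and keeps the rainbow embeddings. In each color class in turn, it retains the heavy vertices and replaces the others by a rounded number of clones of one of them. It then checks that the outcome is a blow-up. Separately, it needs a weighted form of Shearer's inequality~\cite{CGFS}.

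We prove an inequality instead. Put integer weights on the vertices of the host. Deleting a vertex and doubling its weight have exactly opposite effects on the weighted counts of edges and embeddings. When the two resulting estimates are multiplied, the first-order terms cancel. Passing from $t$ vertices to $t-1$ therefore costs only a factor $1-h^2/t^2$, and these losses are summable. No coloring or rounding occurs in this step, and no structure has to be maintained. The same inequality gives the bound $M_r(m,H)\le(r!m)^\rho$. We deduce the last assertion of Theorem~\ref{thm:main} from the limit, whereas~\cite{KSWZ} deduces the limit from it.

Several ingredients are borrowed. Lemma~\ref{lem:realization} is the easy lower bound of~\cite{KSWZ}. The conversion of class sizes into a triple in Lemma~\ref{lem:bounded} is from~\cite[Proposition~3.1]{KSWZ}, although we take the exponents from an extreme point of a polytope rather than from a subsequential limit. Deleting and duplicating vertices goes back to Zykov~\cite{Zykov}, and the use of vertex weights to Motzkin and Straus~\cite{MS}. The tensor power trick in Corollary~\ref{cor:global} is standard; see, for example, Alon and Ruzsa~\cite{AR}. Approximation by vectors of small support is familiar in polynomial optimization over a simplex~\cite{KLS}, where the constraint is linear and the weights need not be integers. For related problems on graphs with given order and size, see Zeng~\cite{Zeng}.

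\paragraph{Organization}
Section~\ref{sec:preliminaries} introduces weighted counts and gives the lower bound. Theorem~\ref{thm:main} and Corollary~\ref{cor:order} are proved in Section~\ref{sec:limit}. Section~\ref{sec:remarks} shows that the order $\varepsilon^{-1}$ cannot be lowered in general.

\section{Preliminaries}\label{sec:preliminaries}

If $H$ has no vertices, then $\rho^*(H)=0$, all embedding counts and all values of $\Phi_{H,T}$ equal $1$, and both results hold with the empty template. From now on $H$ is fixed and nonempty. We abbreviate
\[
h=|V(H)|,\quad \rho=\rho^*(H)>0,\quad \Lambda=\Lambda_r(H),\quad M(G)=M_r(G,H),\quad M(m)=M_r(m,H).
\]

\subsection{Fractional Covers and Weighted Counts}

We quote only two facts, both found in~\cite{Schrijver}. The first is that a bounded polyhedron is the convex hull of its finitely many extreme points. The second is linear programming duality, by which $\rho$ is the maximum of $\sum_v x_v$ over the exponent vectors $x$ on $H$. If $\alpha$ is an exponent vector on $T$ and $\theta\in\Hom(H,T)$, then $(\alpha_{\theta(v)})_{v\in V(H)}$ is an exponent vector on $H$. Hence
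\begin{equation}\label{eq:dual}
\alpha(\theta)\le\rho.
\end{equation}

A \emph{weighted template} is a template $T$ with a positive integer $n_i$ on each vertex $i$. Its weighted counts are
\[
P=\sum_{\phi\in\Emb(H,T)}\ \prod_{v\in V(H)}n_{\phi(v)}
\qquad\text{and}\qquad
Q=\sum_{f\in E(T)}\ \prod_{i\in f}n_i.
\]
Only injective maps appear in $P$, so each weight occurs at most once in any term of $P$ or $Q$. Isolated vertices of $T$ occur in no term. An $r$-graph $G$ with all weights $1$ has $P=M(G)$ and $Q=e(G)$.

\begin{lemma}\label{lem:crude}
A weighted template on at most $t$ vertices satisfies $P\le t^hQ^\rho$.
\end{lemma}

\begin{proof}
Let $\lambda$ attain the minimum defining $\rho$. There are at most $t^h$ embeddings $\phi$. As all weights are at least $1$, each of them satisfies
\[
\prod_{v\in V(H)}n_{\phi(v)}\le\prod_{e\in E(H)}\Bigl(\prod_{v\in e}n_{\phi(v)}\Bigr)^{\lambda_e}\le Q^\rho.\qedhere
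\]
\end{proof}

\subsection{Realizing a Triple}

\begin{lemma}\label{lem:realization}
Let $D$ be a feasible triple on $T$, and let $c<\Phi_{H,T}(D)$. For all large $m$, some complete blow-up $G'$ of $T$ has $e(G')\le m$ and $M(G')\ge cm^\rho$. In particular,
\begin{equation}\label{eq:lower}
0<\Lambda\le\liminf_{m\to\infty}\frac{M(m)}{m^\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<\tau<1$ with $\tau^\rho\Phi_{H,T}(D)>c$, and give class $i$ the size $n_i=\lfloor w_i(\tau m)^{\alpha_i}\rfloor$. This size equals $b_i$ if $\alpha_i=0$, and tends to infinity otherwise. By feasibility, the critical edges of $T$ produce at most $\tau m$ edges. The others produce $o(m)$, so $e(G')\le m$ for large $m$.

Each $\theta\in\Hom(H,T)$ gives $\prod_i(n_i)_{k_i(\theta)}$ embeddings that send every $v$ into the class $V_{\theta(v)}$. For a leading $\theta$, this number divided by $(\tau m)^\rho$ tends to the term of $\theta$ in~\eqref{eq:objective}. Thus $M(G')\ge(\tau^\rho\Phi_{H,T}(D)-o(1))m^\rho\ge cm^\rho$ for large $m$.

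Taking suprema over $c$, $D$ and $T$ gives the second inequality in~\eqref{eq:lower}. For the first, take $T=H$, an exponent vector with coordinate sum $\rho$, and all $b_i=1$ and $s_i=1/e(H)$. This triple is feasible, because each critical edge contains a vertex of positive exponent. The identity map is leading and contributes a positive term.
\end{proof}

\section{The Hypergraph Limit}\label{sec:limit}

\subsection{Deleting or Doubling a Vertex}

The next proposition is the main step. It extends a bound from small weighted templates to all hosts, with almost no loss in the constant.

\begin{proposition}\label{prop:transfer}
Let $L>h^2$ be an integer and let $A,C\ge0$. Suppose that $P\le C(Q+A)^\rho$ for all weighted templates on at most $L$ vertices. Then every $r$-graph $G$ satisfies
\[
M(G)\le\frac{C}{1-h^2/L}\,\bigl(e(G)+A\bigr)^\rho.
\]
\end{proposition}

\begin{proof}
For $t\ge L$, let $C_t\ge0$ be the least constant such that $P\le C_t(Q+A)^\rho$ for all weighted templates on at most $t$ vertices. It is finite by Lemma~\ref{lem:crude}, and $C_L\le C$.

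Let $t>L$, and take a weighted template on at most $t$ vertices. After adding isolated vertices, we may assume that it has exactly $t$. Let $P_i$ and $Q_i$ be the sums of the terms of $P$ and $Q$ that involve vertex $i$. Since $\sum_iP_i=hP$, we can choose $i$ with $P_i\le hP/t$. Deleting $i$ turns $(P,Q)$ into $(P-P_i,Q-Q_i)$, and doubling $n_i$ turns it into $(P+P_i,Q+Q_i)$. Therefore
\[
P-P_i\le C_{t-1}(Q+A-Q_i)^\rho
\qquad\text{and}\qquad
P+P_i\le C_t(Q+A+Q_i)^\rho.
\]
Both left sides are nonnegative, so we may multiply:
\[
\Bigl(1-\frac{h^2}{t^2}\Bigr)P^2\le P^2-P_i^2\le C_{t-1}C_t\bigl((Q+A)^2-Q_i^2\bigr)^\rho\le C_{t-1}C_t(Q+A)^{2\rho}.
\]
The minimality of $C_t$ now gives $(1-h^2/t^2)C_t^2\le C_{t-1}C_t$, and so $(1-h^2/t^2)C_t\le C_{t-1}$. Since $\sum_{j>L}j^{-2}\le1/L$, it follows that
\[
C\ge C_L\ge C_t\prod_{j=L+1}^t\Bigl(1-\frac{h^2}{j^2}\Bigr)\ge\Bigl(1-\frac{h^2}{L}\Bigr)C_t
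\]
for every $t>L$. Take $t\ge|V(G)|$ and apply the definition of $C_t$ to $G$ with all weights $1$.
\end{proof}

A first application recovers the upper bound of Friedgut and Kahn.

\begin{corollary}\label{cor:global}
Every $r$-graph $G$ satisfies $M(G)\le(r!\,e(G))^\rho$. Hence $\Lambda\le(r!)^\rho$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:crude} and Proposition~\ref{prop:transfer}, with $A=0$ and $L=2h^2$, give $M(G)\le Ke(G)^\rho$ for all $G$, where $K=2L^h$. Let $G^k$ be the $r$-graph on $V(G)^k$ in which $r$ points form an edge when their entries in each coordinate form an edge of $G$. Counting ordered edges gives $r!\,e(G^k)=(r!\,e(G))^k$. Each $k$-tuple of embeddings into $G$ is an embedding into $G^k$, so
\[
M(G)^k\le M(G^k)\le K(r!\,e(G))^{k\rho}.
\]
Take $k$th roots and let $k\to\infty$. The bound on $\Lambda$ then follows from~\eqref{eq:lower}.
\end{proof}

\subsection{Templates of Bounded Order}

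Let $\Lambda^{(L)}$ be the maximum of $c_H(T)$ over the templates on at most $L$ vertices, of which there are finitely many up to isomorphism. Thus $\Lambda^{(L)}\le\Lambda<\infty$.

\begin{lemma}\label{lem:bounded}
For each $L\ge1$ there is $\delta\in(0,\rho)$ such that all weighted templates on at most $L$ vertices satisfy
\[
P\le\Lambda^{(L)}Q^\rho+L^hQ^{\rho-\delta}.
\]
\end{lemma}

\begin{proof}
If $Q=0$, then $P=0$. So we may assume that $Q\ge1$, and also that $T$ has no isolated vertices. It is enough to find $\delta$ for a fixed $T$, since we can then take the least of finitely many values. The exponent vectors on $T$ form a polytope in $[0,1]^{V(T)}$. Let $X$ be its set of extreme points. Choose $\delta\in(0,\rho)$ so that $|X|\delta$ is at most each of the finitely many positive numbers of the form $\rho-\alpha(\phi)$, with $\alpha\in X$ and $\phi\in\Emb(H,T)$.

Given the weights, write $n_i=Q^{x_i}$. (If $Q=1$, then all weights are $1$ and we take $x=0$.) Each term of $Q$ is at most $Q$, so $x$ is an exponent vector. Express it as a convex combination $x=\sum_{\beta\in X}\mu_\beta\beta$, and pick $\alpha\in X$ with $\mu_\alpha\ge1/|X|$. We split the terms of $P$ according to whether $\alpha(\phi)<\rho$ or $\alpha(\phi)=\rho$.

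If $\alpha(\phi)<\rho$, then~\eqref{eq:dual} gives
\[
\rho-x(\phi)=\sum_{\beta\in X}\mu_\beta\bigl(\rho-\beta(\phi)\bigr)\ge\mu_\alpha\bigl(\rho-\alpha(\phi)\bigr)\ge\delta.
\]
The term of $\phi$ in $P$ is $Q^{x(\phi)}$, so these terms total at most $L^hQ^{\rho-\delta}$.

For the remaining terms, put $w_i=n_iQ^{-\alpha_i}$. This is a positive integer when $\alpha_i=0$, so $\alpha$ and $w$ define a triple $D$. It is feasible, because $\prod_{i\in f}w_i=Q^{-1}\prod_{i\in f}n_i$ for each critical edge $f$. An embedding $\phi$ with $\alpha(\phi)=\rho$ is leading and has all $k_i(\phi)\le1$. Its term in~\eqref{eq:objective} is therefore $\prod_vw_{\phi(v)}=Q^{-\rho}\prod_vn_{\phi(v)}$. All terms of~\eqref{eq:objective} are nonnegative, so these embeddings contribute at most $\Phi_{H,T}(D)Q^\rho\le\Lambda^{(L)}Q^\rho$ to $P$.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:order}]
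We have already shown that $0<\Lambda\le(r!)^\rho$. Fix $L>h^2$, and take $\delta$ from Lemma~\ref{lem:bounded}. For any $A>0$ we have $Q^{\rho-\delta}\le A^{-\delta}(Q+A)^\rho$, so Proposition~\ref{prop:transfer} applies with $C=\Lambda^{(L)}+L^hA^{-\delta}$. It yields
\[
M(m)\le\frac{\Lambda^{(L)}+L^hA^{-\delta}}{1-h^2/L}\,(m+A)^\rho.
\]
Set $A=\sqrt m$ and let $m\to\infty$. Together with~\eqref{eq:lower}, this gives
\[
\Lambda\le\liminf_{m\to\infty}\frac{M(m)}{m^\rho}\le\limsup_{m\to\infty}\frac{M(m)}{m^\rho}\le\frac{\Lambda^{(L)}}{1-h^2/L}\le\frac{\Lambda}{1-h^2/L}.
\]
Taking $L=\lceil h^2/\varepsilon\rceil$ proves Corollary~\ref{cor:order}. Letting $L\to\infty$ proves that $M(m)/m^\rho\to\Lambda$, and division by $|\Aut(H)|$ gives the limit for $N_r(m,H)$.

For the last assertion of the theorem, we may assume that $\varepsilon<1$. Choose a template $T$, a feasible triple $D$ and a number $c$ with $(1-\varepsilon)\Lambda<c<\Phi_{H,T}(D)$. By Lemma~\ref{lem:realization} and the limit just proved, there is $m_0$ such that, for each $m\ge m_0$, some complete blow-up $G'$ of $T$ has
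\[
e(G')\le m\qquad\text{and}\qquad M(G')\ge cm^\rho\ge(1-\varepsilon)M(m).
\]
This settles all hosts $G$ with $e(G)\ge m_0$. If $e(G)<m_0$, let $G'$ be $G$ without its isolated vertices. It has fewer than $rm_0$ vertices, it is a complete blow-up of itself, and $M(G')=M(G)$. Hence $L=\max\{|V(T)|,rm_0\}$ works for every host.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

Problem~5.3 of~\cite{KSWZ} asks, among other things, for the order of $\kappa_H(\varepsilon)$ when this function is unbounded. Corollary~\ref{cor:order} determines the fastest possible growth, since the triangle attains it. The eigenvalue estimate below is a special case of an inequality of Edwards and Elphick~\cite{EE}, and we include its proof.

\begin{proposition}\label{prop:triangle}
For $0<\varepsilon<1$, we have $1/(2\varepsilon)\le\kappa_{K_3}(\varepsilon)\le\lceil9/\varepsilon\rceil$.
\end{proposition}

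\begin{proof}
The upper bound is Corollary~\ref{cor:order}. We have $\rho^*(K_3)=3/2$, and Theorem~\ref{thm:main} with complete graphs as hosts shows that $\Lambda_2(K_3)=2^{3/2}$.

Let $T$ be a graph on $t\ge1$ vertices, and let $G$ be a complete blow-up of $T$ with $m\ge1$ edges. Its adjacency eigenvalues $\xi_1\ge\xi_2\ge\cdots$ satisfy $\sum_j\xi_j=0$ and $\sum_j\xi_j^2=2m$. At most $t$ of them are nonzero, since the matrix has at most $t$ distinct rows. By the Cauchy--Schwarz inequality, $\xi_1^2\le(t-1)(2m-\xi_1^2)$, that is, $\xi_1^2\le2m(1-1/t)$. Hence
\[
M_2(G,K_3)=\sum_j\xi_j^3\le2m\xi_1\le(1-1/t)^{1/2}(2m)^{3/2}.
\]
Lemma~\ref{lem:realization} now gives $c_{K_3}(T)\le(1-1/t)^{1/2}\Lambda_2(K_3)$. If $c_{K_3}(T)\ge(1-\varepsilon)\Lambda_2(K_3)$, then $1-1/t\ge(1-\varepsilon)^2\ge1-2\varepsilon$, and so $t\ge1/(2\varepsilon)$.
\end{proof}

The last assertion of Theorem~\ref{thm:main} claims only that $L$ exists, and the two proofs give different information on its size. The construction in~\cite{KSWZ} gives $L=O_H(\varepsilon^{-3})$ for all hosts. By Corollary~\ref{cor:order}, our argument gives one template of order at most $\lceil2h^2/\varepsilon\rceil$ that serves all hosts with at least $m_0$ edges. It does not give a polynomial bound for the smaller hosts.

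\begin{problem}
Does the last assertion of Theorem~\ref{thm:main} hold for all hosts with $L=O_H(\varepsilon^{-1})$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Alon1981}
N.~Alon, On the number of subgraphs of prescribed type of graphs with a given number of edges, \emph{Israel J. Math.} 38 (1981), 116--130.

\bibitem{Alon1986}
N.~Alon, On the number of certain subgraphs contained in graphs with a given number of edges, \emph{Israel J. Math.} 53 (1986), 97--120.

\bibitem{AR}
N.~Alon and I.~Z.~Ruzsa, Non-averaging subsets and non-vanishing transversals, \emph{J. Combin. Theory Ser. A} 86 (1999), 1--13.

\bibitem{AYZ}
N.~Alon, R.~Yuster and U.~Zwick, Color-coding, \emph{J. ACM} 42 (1995), 844--856.

\bibitem{CGFS}
F.~R.~K.~Chung, R.~L.~Graham, P.~Frankl and J.~B.~Shearer, Some intersection theorems for ordered sets and graphs, \emph{J. Combin. Theory Ser. A} 43 (1986), 23--37.

\bibitem{KLS}
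E.~de~Klerk, M.~Laurent and Z.~Sun, An alternative proof of a PTAS for fixed-degree polynomial optimization over the simplex, \emph{Math. Program.} 151 (2015), 433--457.

\bibitem{EE}
C.~S.~Edwards and C.~H.~Elphick, Lower bounds for the clique and the chromatic numbers of a graph, \emph{Discrete Appl. Math.} 5 (1983), 51--64.

\bibitem{FK}
E.~Friedgut and J.~Kahn, On the number of copies of one hypergraph in another, \emph{Israel J. Math.} 105 (1998), 251--256.

\bibitem{KSWZ}
P.~Kuang, S.~Sun, Y.~Wang and J.~Zeng, Subhypergraph counts and proofs of two conjectures of Alon, arXiv:2606.18321, 2026.

\bibitem{MS}
T.~S.~Motzkin and E.~G.~Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{Schrijver}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{Zeng}
J.~Zeng, Finite-kernel extremizers in sparse extremal graph counting, arXiv:2606.23737, 2026.

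\bibitem{Zykov}
A.~A.~Zykov, On some properties of linear complexes, \emph{Mat. Sbornik N.S.} 24(66) (1949), 163--188.

\end{thebibliography}
\end{document}
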